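\documentclass[10pt,letterpaper]{article}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\vep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\hl}{\widehat\lambda}
\newcommand{\hz}{\widehat z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\title{Whole-Spectrum Eigenvalue Asymptotics for a Cavity\\ with a High-Contrast Inclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study a bounded acoustic cavity in dimension $d=2,3$ that contains a Lipschitz bubble of size $\vep$ in the Minnaert scaling. Diao, Li, Sini and Zhai proved that, in a fixed frequency window, the eigenfrequencies converge at the rate $\vep$ ($d=3$) or $|\ln\vep|^{-1}$ ($d=2$), provided that the Minnaert frequency is not a frequency of the empty cavity. We remove both the window and the proviso. The same rate bounds the relative error of all eigenfrequencies simultaneously, with at most two exceptions. These occur exactly when the bubble is tuned to a cavity mode that does not vanish at its position, and they converge at the square root of that rate.

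\noindent Throughout the subwavelength range we reduce the problem to one scalar equation, which gives the leading coefficients. For smooth boundaries and unequal wave speeds, we also characterize the cavities whose entire spectrum, after an explicit dilation, converges uniformly in absolute terms.
\end{abstract}

\section{Introduction and statement of the results}

A small gas bubble in a liquid responds strongly to sound at its Minnaert frequency \cite{Min}. In an unbounded liquid this frequency corresponds to a scattering resonance, whose asymptotics are well understood \cite{AZ,LS1,MP,MPS}. Further resonances appear when the wavelength is comparable with the bubble \cite{LS2}. In a closed cavity the bubble interacts instead with infinitely many standing waves. We describe this interaction at all frequencies.

Let $d\in\{2,3\}$, let $D\subset\R^d$ be an arbitrary bounded domain, and let $y_0\in D$. Let $\Omega$ be a bounded connected Lipschitz domain and put $\Omega_\vep:=y_0+\vep(\Omega-y_0)$. We choose units in which the background density and bulk modulus equal $1$. Given $\rho_1,k_1>0$, set $c_1:=\sqrt{k_1/\rho_1}$ and
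\begin{align*}
(\rho_\vep,k_\vep):=\begin{cases}(1,1)&\text{in }D\setminus\Omega_\vep,\\ (\rho_1\tau_\vep,k_1\tau_\vep)&\text{in }\Omega_\vep,\end{cases}
\qquad
\tau_\vep:=\begin{cases}\vep^2,&d=3,\\ \vep^2|\ln\vep|,&d=2.\end{cases}
\end{align*}
The eigenfrequencies $0<z_1(\vep)\le z_2(\vep)\le\cdots$, repeated according to multiplicity, are the numbers $z>0$ for which some nonzero $u\in H^1_0(D)$ satisfies
\begin{align}\label{eq:problem}
\int_D\rho_\vep^{-1}\nabla u\cdot\nabla v=z^2\int_Dk_\vep^{-1}uv\qquad\text{for all }v\in H_0^1(D).
\end{align}
Let $z_1^D\le z_2^D\le\cdots$ be the Dirichlet frequencies of the empty cavity, with real orthonormal eigenfunctions $\phi_n$, and put $z_0^D:=0$. With $\cC_\Omega$ the capacitance of $\Omega$, the Minnaert frequency is
\begin{align*}
\omega_M:=\Big(\frac{\cC k_1}{|\Omega|}\Big)^{1/2},\qquad
\cC:=\begin{cases}\cC_\Omega,&d=3,\\2\pi,&d=2.\end{cases}
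\end{align*}
Inserting one copy of $\omega_M$ into the list $(z_n^D)_{n\ge1}$ gives a list $\omega_1\le\omega_2\le\cdots$. Thus $\omega_j=z_j^D$ if $\omega_j<\omega_M$, and $\omega_j=z_{j-1}^D$ if $\omega_j>\omega_M$. For $t>0$ define
\begin{align*}
\eta(t):=\begin{cases}\min\{t,1\},&d=3,\\ 1/\max\{\ln(1/t),1\},&d=2.\end{cases}
\end{align*}

Diao, Li, Sini and Zhai \cite[Theorem 1.1]{DLSZ} proved that $z_j(\vep)=\omega_j+O(\eta(\vep))$ in each fixed bounded window, assuming that $\partial D$ and $\partial\Omega$ are $C^2$ and that $\omega_M$ is not a Dirichlet frequency. This leaves open how the error depends on $j$, and what happens when the bubble is tuned to the cavity. The second question is governed by
\begin{align*}
p(z):=\sum_{n:\,z_n^D=z}\phi_n(y_0)^2,
\end{align*}
which is zero if $z$ is not a Dirichlet frequency. Let $j_-$ and $j_+$ be the first and last index with $\omega_j=\omega_M$. We call $j$ \emph{exceptional} if $p(\omega_M)>0$ and $j\in\{j_-,j_+\}$. Finally, with $w_d:=(2\pi)^{-d}|B_1|$, put
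\begin{align*}
W_\vep:=w_d\big(|D|+(c_1^{-d}-1)\vep^d|\Omega|\big),\quad
\theta_\vep:=\Big(\frac{W_0}{W_\vep}\Big)^{1/d},\quad
s_j:=\Big(\frac{j}{W_0}\Big)^{1/d},\quad \delta_j:=z_j^D-s_j .
\end{align*}

\begin{theorem}[Whole-spectrum eigenvalue asymptotics]\label{thm:main}
The following statements hold for $0<\vep<\vep_0$, with $\vep_0$ and $C$ independent of $j$ and $\vep$.
\begin{enumerate}[(a)]
\item For every non-exceptional $j\ge1$,
\begin{align}\label{eq:main}
|z_j(\vep)-\omega_j|\le C\big(\eta(\vep\omega_j)+\vep^d\omega_j\big).
\end{align}
In particular, $|z_j(\vep)/\omega_j-1|\le C\eta(\vep)$.
\item If $p(\omega_M)>0$, then $z_{j_\pm}(\vep)=\omega_M\pm\frac12\sqrt{\cC\,p(\omega_M)\,\eta(\vep)}+O(\eta(\vep))$.
\item Suppose that $\partial\Omega$ is $C^\infty$ and that $(\delta_j)$ is bounded, as it is when $\partial D$ is $C^\infty$. Then
\begin{align*}
|z_j(\vep)-\theta_\vep\omega_j|\le C\eta(\vep\omega_j)\qquad\text{for every non-exceptional }j\ge1.
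\end{align*}
\item Under the hypotheses of (c), we have $\sup_{j\ge1}|z_j(\vep)-\theta_\vep\omega_j|\to0$ as $\vep\to0$, provided that
\begin{align}\label{eq:slow}
\delta_i-\delta_j\to0\qquad\text{whenever } j\to\infty\text{ and } i/j\to1 .
\end{align}
If $c_1\ne1$, condition \eqref{eq:slow} is also necessary.
\end{enumerate}
\end{theorem}

\begin{remark}[Optimality]
Both terms in \eqref{eq:main} are attained, the first as $\vep\to0$ and the second as $j\to\infty$; see Section \ref{sec:ex}. Condition \eqref{eq:slow} holds if $D$ obeys the two-term Weyl law, since $\delta_j$ then converges. This is the case for smooth cavities whose periodic billiard trajectories have measure zero \cite{Ivr}. The two-term law for all smooth domains is an open conjecture \cite{Kre}, and we do not decide whether \eqref{eq:slow} always holds.
\end{remark}

When the wavelength is large compared with the bubble, much more can be said. Let $\mu_\vep$ be the equilibrium probability measure of $\overline{\Omega_\vep}$, write $\mu_\vep(u):=\int u\,d\mu_\vep$, and put $M_\vep:=((k_1\tau_\vep)^{-1}-1)|\Omega_\vep|$. Let $\hz_1(\vep)\le\hz_2(\vep)\le\cdots$ be the frequencies of the rank-one problem
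\begin{align}\label{eq:model}
\int_D\nabla u\cdot\nabla v=z^2\Big(\int_Duv+M\mu_\vep(u)\mu_\vep(v)\Big)\qquad\text{for all }v\in H_0^1(D),
\end{align}
with $M=M_\vep$. Those that are not Dirichlet frequencies are the roots of
\begin{align}\label{eq:secular}
\sum_{n\ge1}\frac{\mu_\vep(\phi_n)^2}{(z_n^D)^2-z^2}=\frac1{M_\vep z^2}.
\end{align}

\begin{theorem}[Scalar reduction]\label{thm:scalar}
There are $t_0,C>0$ such that, for small $\vep$ and all $j$ with $\vep\omega_j\le t_0$,
\begin{align}
&z_{j-1}^D\le z_j(\vep)\le z_j^D+C(\vep\omega_j)^d,\label{eq:interlace}\\
&|z_j(\vep)-\hz_j(\vep)|\le\begin{cases}C(\vep\omega_j)^d,&\omega_j\ne\omega_M,\\ C\vep^2,&\omega_j=\omega_M.\end{cases}\label{eq:scalar}
\end{align}
\end{theorem}

For $d=2$, equation \eqref{eq:secular} is therefore accurate beyond every power of $|\ln\vep|^{-1}$. To extract coefficients from it, let $\Phi(x)$ be $1/(4\pi|x|)$ for $d=3$ and $-(2\pi)^{-1}\ln|x|$ for $d=2$. Write the kernel of $\cR(\zeta):=(-\Delta_D-\zeta)^{-1}$ as $\Phi(x-y)+K(x,y;\zeta)$. By scaling, for small $\vep$,
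\begin{align}\label{eq:energy}
\iint\Phi(x-y)\,d\mu_\vep(x)\,d\mu_\vep(y)=\frac1{\cC\eta(\vep)}+e_\Omega ,
\end{align}
where $e_\Omega=0$ for $d=3$, and $\exp(-2\pi e_\Omega)$ is the logarithmic capacity of $\overline\Omega$ for $d=2$. Set
\begin{align*}
H(\zeta):=e_\Omega+K(y_0,y_0;\zeta),\qquad
H_M:=\lim_{\zeta\to\omega_M^2}\Big(H(\zeta)-\frac{p(\omega_M)}{\omega_M^2-\zeta}\Big).
\end{align*}

\begin{theorem}[Structure of the clusters]\label{thm:cluster}
Write $\eta=\eta(\vep)$, and let $\vep\to0$.
\begin{enumerate}[(a)]
\item Let $z_0\ne\omega_M$ be a Dirichlet frequency of multiplicity $m$. Of the $m$ eigenfrequencies tending to $z_0$, there are $m-1$ of the form $z_0+O(\vep^d)$, and the remaining one is
\begin{align*}
z_0+\frac{\cC\,p(z_0)\,z_0}{2(z_0^2-\omega_M^2)}\,\eta+O(\eta^2).
\end{align*}
\item If $p:=p(\omega_M)>0$, then
\begin{align*}
z_{j_\pm}(\vep)=\omega_M\pm\frac12\sqrt{\cC p\,\eta}+\cC\Big(\frac{p}{8\omega_M}-\frac{\omega_MH_M}4\Big)\eta+O(\eta^{3/2}).
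\end{align*}
\item Let $p(\omega_M)=0$ and $\sigma:=-\cC\omega_MH_M/2$. If $j_-=j_+$, then $z_{j_+}(\vep)=\omega_M+\sigma\eta+O(\eta^2)$. Otherwise one of $z_{j_\pm}(\vep)$ is $\omega_M+\sigma\eta+O(\eta^{3/2})$ and the other is $\omega_M+O(\eta^{3/2})$.
\end{enumerate}
In both (b) and (c), $z_j(\vep)=\omega_M+O(\vep^d)$ for $j_-<j<j_+$.
\end{theorem}

Apart from \cite{DLSZ}, which is the closest earlier work, two bodies of literature bear on these results. The first treats a fixed eigenvalue in the presence of a small defect: holes and inclusions \cite{AKL,Oza}, Helmholtz resonators \cite{CK}, and concentrated masses or heavy rigid inclusions \cite{GNO,LP,MMN,Ryb}. Summing logarithmic corrections through one transcendental equation is an idea of \cite{WHK}. Square-root splitting where two limit spectra meet is known in stiff problems; see \cite{BG}. Theorems \ref{thm:main} and \ref{thm:scalar} differ from such expansions in being uniform in the index.

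The second concerns point scatterers \cite{CdV,Seb}, for which interlacing and equations like \eqref{eq:secular} are classical. The replacement of a small scatterer in a billiard by a point scatterer is discussed on physical grounds in \cite{SC}, and a frequency-dependent point interaction is derived for a bubble in $\R^3$ in \cite{MPS}. Theorem \ref{thm:scalar} justifies a replacement of this kind for each eigenfrequency up to a fixed multiple of $1/\vep$.

Our proofs are variational. For $\vep z$ small, we evaluate the Green function only at $z^2+iz$ and $z^2+2iz$, where it can be estimated without any information on $\partial D$ or on spectral gaps. Positivity of spectral measures then brings us back to the real axis. For larger $\vep z$, we cut the cavity along a sphere around the bubble and show that only low angular momenta feel the cut.

Section \ref{sec:not} contains the Green function estimates. Theorems \ref{thm:scalar} and \ref{thm:cluster} are proved in Section \ref{sec:low}, and Theorem \ref{thm:main} in Section \ref{sec:main}. Section \ref{sec:ex} gives examples.

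\section{Notation and Green function estimates}\label{sec:not}

We take $y_0=0$ and fix $r_0,L$ with $B_{3r_0}\Subset D$ and $\overline\Omega\subset B_L$. The parameter $\vep$ is always small, and the constants $c,C>0$ do not depend on $\vep$, $j$ or $z$. We write $\lambda_n:=(z_n^D)^2$ and $\lambda_M:=\omega_M^2$. The function $\eta$ is nondecreasing, $\eta(st)\le s\eta(t)$ for $s\ge1$, and $t\le\eta(t)$ for $t\le1$.

With $\alpha:=(\rho_1\tau_\vep)^{-1}-1$ and $\beta:=(k_1\tau_\vep)^{-1}-1$, the quadratic forms in \eqref{eq:problem} are
\begin{align*}
a_\vep[u]=\|\nabla u\|_D^2+\alpha\|\nabla u\|_{\Omega_\vep}^2,\qquad b_\vep[u]=\|u\|_D^2+\beta\|u\|^2_{\Omega_\vep},
\end{align*}
where $\|\cdot\|_U$ is the norm of $L^2(U)$. Note that $0<\beta\le C\alpha$ and
\begin{align}\label{eq:mass}
M_\vep=\beta|\Omega_\vep|=\cC\eta(\vep)\lambda_M^{-1}(1-k_1\tau_\vep).
\end{align}
The measure $\mu_\vep$ belongs to $H^{-1/2}(\partial\Omega_\vep)$, and $\Phi*\mu_\vep$ is constant in $\Omega_\vep$ \cite[Chapter 8]{McL}. Since $\mu_\vep(1)=1$, Poincar\'e's inequality and scaling give
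\begin{align}\label{eq:poincare}
\|u-\mu_\vep(u)\|_{\Omega_\vep}^2\le C_P\vep^2\|\nabla u\|_{\Omega_\vep}^2 .
\end{align}

We use two classical remainder estimates. First, for any bounded $D$, one has $\sum_{z_n^D\le z}\phi_n(x)^2=w_dz^d+O(z^{d-1})$ uniformly on compact subsets of $D$ \cite[Theorem 1.1]{Hor}. Integrating over $B_{r_0}$ shows that $N_D(z):=\#\{n\ge1:z_n^D\le z\}$ satisfies
\begin{align}\label{eq:localweyl}
N_D(z+s)-N_D(z)\ge cs z^{d-1}\qquad\text{for }C\le s\le z.
\end{align}
Second, on a bounded open set $U$ with $C^\infty$ boundary, the number of Dirichlet, or Neumann, frequencies not exceeding $z$ is
\begin{align}\label{eq:seeley}
w_d|U|z^d+O\big((1+z)^{d-1}\big);
\end{align}
see \cite{See,SV}. For Lipschitz $U$ we need only the standard bound $O((1+z)^d)$.

\begin{lemma}\label{lem:green}
Let $z\ge\omega_1/2$ and $\zeta\in\{z^2+iz,z^2+2iz\}$. For $x,y\in B_{r_0}$ with $z|x-y|\le1$,
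\begin{align*}
K(x,y;\zeta)=-(3-d)\frac{\ln z}{2\pi}+\zeta P_z(x-y)+Q(x,y;\zeta).
\end{align*}
Here $P_z$ is real and is the same for both values of $\zeta$, and
\begin{align*}
|\nabla^nP_z(x-y)|\le Cz^{d-3}|x-y|^{1-n}\quad(n\le2),\qquad
|\nabla_x^m\nabla_y^nQ|\le Cz^{d-2+m+n}\quad(m,n\le1).
\end{align*}
In particular, $|\nabla_xK|\le Cz^{d-1}$.
\end{lemma}

\begin{proof}
Let $w$ be the principal square root of $\zeta$, so that $|w|\asymp z$ and $\im w>0$. Let $G$ be the outgoing fundamental solution of $-\Delta-w^2$, and write $r=|x|$. For $d=3$,
\begin{align*}
G-\Phi=\frac{iw}{4\pi}-\frac{\zeta r}{8\pi}+\sum_{n\ge3}\frac{(iw)^nr^{n-1}}{4\pi\, n!},
\end{align*}
and we take $P_z=-r/(8\pi)$. For $d=2$,
\begin{align*}
G=-\frac1{2\pi}J_0(wr)\big(\ln(zr)+\ln(w/z)\big)+Y(\zeta r^2)
\end{align*}
with a fixed entire function $Y$, and we take $P_z=r^2\ln(zr)/(8\pi)$. In both cases, termwise differentiation gives the asserted decomposition for $G-\Phi$.

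It remains to bound the boundary correction. Take $\chi\in C_c^\infty(B_{3r_0})$ equal to $1$ on $B_{2r_0}$. Put $G_y:=G(\cdot-y)$ and $f_y:=2\nabla\chi\cdot\nabla G_y+G_y\Delta\chi$. The Dirichlet Green function with pole $y$ is $\chi G_y+\cR(\zeta)f_y$. Using this formula twice, together with the symmetry of the Green function, we find that the correction equals
\begin{align}\label{eq:correction}
(\cR(\zeta)f_y)(x)=\int_D\chi G_xf_y+\int_Df_y\,\cR(\zeta)f_x .
\end{align}
On the support of $\nabla\chi$ we have $|\nabla^nG_y|\le Cz^{(d-3)/2+n}$. Moreover $\|\cR(\zeta)\|_{L^2\to L^2}\le1/z$. Hence both integrals are $O(z^{d-2})$, and each derivative in $x$ or $y$ costs a factor $Cz$.
\end{proof}

The scalar functions attached to \eqref{eq:model} are
\begin{align*}
g(\zeta):=\mu_\vep(\cR(\zeta)\mu_\vep)=\sum_{n\ge1}\frac{m_n}{\lambda_n-\zeta},\qquad m_n:=\mu_\vep(\phi_n)^2,\qquad F_M(\zeta):=g(\zeta)-\frac1{M\zeta}.
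\end{align*}
We abbreviate $F:=F_{M_\vep}$. By \eqref{eq:energy},
\begin{align}\label{eq:g}
g(\zeta)=\frac1{\cC\eta(\vep)}+e_\Omega+\iint K(x,y;\zeta)\,d\mu_\vep(x)\,d\mu_\vep(y).
\end{align}

\begin{lemma}\label{lem:g}
\begin{enumerate}[(a)]
\item Let $z,\zeta$ be as in Lemma \ref{lem:green}, let $t:=\vep z$ be sufficiently small, and let $1\le M/M_\vep\le1+t$. With $A:=z^{d-2}/(\cC\eta(t))$,
\begin{align*}
g(\zeta)=A\big(1+O(\eta(t))\big),\qquad \frac1{Mz^2}=A\Big(\frac{\lambda_M}{z^2}+O(\eta(t))\Big),\qquad |F_M(\zeta)|\ge cz^{d-2}.
\end{align*}
\item Fix $z_0>0$, and put $\kappa:=\cC\eta(\vep)$ and $p_\vep:=\sum_{z_n^D=z_0}m_n$. For $\lambda=z_0^2+x$ in a fixed small neighbourhood of $z_0^2$ and outside the Dirichlet spectrum,
\begin{align}\label{eq:local}
\kappa\lambda F(\lambda)=\lambda-\lambda_M+\kappa\lambda\Big(H_0-\frac{p_\vep}x+O(|x|+\vep)\Big).
\end{align}
Here $H_0:=\lim_{\zeta\to z_0^2}\big(H(\zeta)-p(z_0)/(z_0^2-\zeta)\big)$. Moreover $p_\vep=p(z_0)+O(\vep)$, and $p_\vep=O(\vep^2)$ if $p(z_0)=0$. The constants in (b) may depend on $z_0$.
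\end{enumerate}
\end{lemma}

\begin{proof}
(a) Lemma \ref{lem:green} and \eqref{eq:g} give $g(\zeta)=A+O(z^{d-2})$, which is the first claim. By \eqref{eq:mass},
\begin{align*}
(MA)^{-1}=\lambda_M(1+O(t))\big(1+(3-d)\eta(t)\ln z\big).
\end{align*}
The second claim follows because $z^{-2}(1+|\ln z|)$ is bounded. Consequently $F_M(\zeta)=A(1-\lambda_M/\zeta+O(\eta(t)))$. The function $1-\lambda_M/\zeta$ does not vanish for $z\ge\omega_1/2$ and tends to $1$ as $z\to\infty$. This proves the third claim.

(b) The assertions on $p_\vep$ follow from $\mu_\vep(\phi_n)=\phi_n(0)+O(\vep)$. The series for $G-\Phi$ and formula \eqref{eq:correction} remain valid for $\zeta$ on any small circle centred at $z_0^2$. They show that $K$ is Lipschitz near $(0,0)$, uniformly on that circle. Thus, on the circle,
\begin{align*}
g(\zeta)-\frac1\kappa-\frac{p_\vep}{z_0^2-\zeta}=H(\zeta)-\frac{p(z_0)}{z_0^2-\zeta}+O(\vep).
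\end{align*}
The left side is holomorphic in the enclosed disc. By the maximum principle it converges there, at the rate $O(\vep)$, to a holomorphic function. Since the radius was arbitrary, the limit is $H(\zeta)-p(z_0)/(z_0^2-\zeta)$ away from the centre. So $H_0$ exists, and the left side equals $H_0+O(|x|+\vep)$ at $\zeta=\lambda$. Finally $M_\vep^{-1}=\lambda_M/\kappa+O(\vep)$ by \eqref{eq:mass}, and \eqref{eq:local} follows.
\end{proof}

\section{Proofs of Theorems \ref{thm:scalar} and \ref{thm:cluster}}\label{sec:low}

\subsection{The rank-one problem}

Let $\hl_j(M)$ be the $j$th eigenvalue $z^2$ of \eqref{eq:model}, and put $\widehat b_M[u]:=\|u\|_D^2+M\mu_\vep(u)^2$. By the min--max principle, $\hl_j(M)$ is continuous and nonincreasing in $M\ge0$, with $\hl_j(0)=\lambda_j$, and
\begin{align}\label{eq:minmax}
\lambda_{j-1}\le\hl_j(M)\le\lambda_j,\qquad \hl_j((1+s)M)\ge\frac{\hl_j(M)}{1+s}\quad(s\ge0).
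\end{align}
Let $\lambda\in(\lambda_{j-1},\lambda_j)$. An eigenfunction with eigenvalue $\lambda$ must be a multiple of $\cR(\lambda)\mu_\vep$, so $\hl_j(M)=\lambda$ if and only if $F_M(\lambda)=0$. As $M$ increases from $0$, $F_M(\lambda)$ increases strictly from $-\infty$. Hence
\begin{align}\label{eq:sign}
\operatorname{sign}F_M(\lambda)=\operatorname{sign}\big(\lambda-\hl_j(M)\big)\qquad\text{for }\lambda_{j-1}<\lambda<\lambda_j .
\end{align}
For fixed $\lambda$ in this interval, $\cC\eta(\vep)F(\lambda)\to1-\lambda_M/\lambda$ by \eqref{eq:mass} and \eqref{eq:g}. Therefore
\begin{align}\label{eq:conv}
\hz_j(\vep)\to\omega_j\qquad\text{for each fixed }j.
\end{align}

From here until the end of Section \ref{sec:scalar}, we assume that $t:=\vep\omega_j\le t_0$ with $t_0$ small. Fix $C_1$ with $2C_P\beta\le C_1\alpha$ for all small $\vep$, and put
\begin{align*}
s:=C_1\vep^2\lambda_j,\qquad M':=(1+s)M_\vep .
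\end{align*}
Domain monotonicity gives $z_j^D\asymp j^{1/d}$, so $s\asymp t^2$. By \eqref{eq:minmax}, and by \eqref{eq:conv} when $j=1$, the numbers $\hl_j(M')^{1/2}$ and $\hz_j(\vep)$ are comparable to $\omega_j$ and are at least $\omega_1/2$. Thus Lemma \ref{lem:g}(a) applies, with $M=M_\vep$ or $M'$, at every frequency $z$ used below. At these frequencies $A$ and $\eta(\vep z)$ are comparable to their values at $z=\omega_j$.

\begin{lemma}\label{lem:model}
If $\omega_j\ne\omega_M$, then
\begin{align*}
|\hz_j(\vep)-\omega_j|\le C\eta(t),\qquad 0\le\hz_j(\vep)-\hl_j(M')^{1/2}\le Ct^2\eta(t).
\end{align*}
\end{lemma}

\begin{proof}
On $(\lambda_{j-1},\lambda_j)$ the quantity $1-\lambda_M/\lambda$ has the sign of $\omega_j-\omega_M$ and modulus at least $c$. For $\lambda=z^2$ in this interval and $\zeta=\lambda+iz$,
\begin{align}\label{eq:real}
g(\lambda)-\re g(\zeta)=\sum_n\frac{z}{\lambda_n-\lambda}\cdot\frac{z\,m_n}{(\lambda_n-\lambda)^2+z^2},\qquad
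\im g(\zeta)=\sum_n\frac{z\,m_n}{(\lambda_n-\lambda)^2+z^2}.
\end{align}
Lemma \ref{lem:g}(a) gives $\im g(\zeta)\le CA\eta(t)$.

Suppose that $\omega_j>\omega_M$, so that $\omega_j^2=\lambda_{j-1}\le\hl_j(M_\vep)$. If $\omega_j^2<\lambda<\hl_j(M_\vep)$, then \eqref{eq:sign} and \eqref{eq:real} give
\begin{align*}
0>F(\lambda)\ge\re g(\zeta)-\frac1{M_\vep\lambda}-\frac{z\im g(\zeta)}{\lambda-\omega_j^2}\ge cA-\frac{CzA\eta(t)}{\lambda-\omega_j^2}.
\end{align*}
If instead $\omega_j<\omega_M$, then $\omega_j^2=\lambda_j\ge\hl_j(M_\vep)$. For $\hl_j(M_\vep)<\lambda<\omega_j^2$ the same formulas give $0<F(\lambda)\le-cA+CzA\eta(t)/(\omega_j^2-\lambda)$. In both cases $|\lambda-\omega_j^2|\le Cz\eta(t)$, which proves the first estimate.

Now let $\lambda$ lie in $I:=(\hl_j(M'),\hl_j(M_\vep))$. By \eqref{eq:sign}, $(M'\lambda)^{-1}<g(\lambda)<(M_\vep\lambda)^{-1}$. Lemma \ref{lem:g}(a) then yields $|g(\zeta)-g(\lambda)|\ge cA$ and $-CsA\le F(\lambda)<0$. By the Cauchy--Schwarz inequality,
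\begin{align*}
|g(\zeta)-g(\lambda)|^2=z^2\Big|\sum_n\frac{m_n}{(\lambda_n-\lambda)(\lambda_n-\zeta)}\Big|^2\le z\,g'(\lambda)\im g(\zeta).
\end{align*}
Hence $F'\ge g'\ge cA/(z\eta(t))$ on $I$. It follows that $|I|\le Cs\,\omega_j\eta(t)$, which is the second estimate.
\end{proof}

\subsection{Proof of Theorem \ref{thm:scalar}}\label{sec:scalar}

We bound $z_j(\vep)$ from below and from above by frequencies of the rank-one problem.

\begin{lemma}\label{lem:lower}
We have $z_j(\vep)^2\ge\hl_j(M')$.
\end{lemma}

\begin{proof}
Since $s\le1$, inequality \eqref{eq:poincare} gives
\begin{align*}
\|u\|_{\Omega_\vep}^2\le(1+s)|\Omega_\vep|\mu_\vep(u)^2+2s^{-1}C_P\vep^2\|\nabla u\|^2_{\Omega_\vep}.
\end{align*}
Let $\lambda:=\hl_j(M')\le\lambda_j$. The choice of $C_1$ ensures that $2s^{-1}C_P\vep^2\lambda\beta\le\alpha$. Therefore $a_\vep[u]-\lambda b_\vep[u]\ge\|\nabla u\|_D^2-\lambda\widehat b_{M'}[u]$. The right side is nonnegative on a subspace of codimension $j-1$, and the min--max principle completes the proof.
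\end{proof}

\begin{lemma}\label{lem:upper}
We have $z_j(\vep)\le\hz_j(\vep)+Ct^d$.
\end{lemma}

\begin{proof}
Write $\hl_n=\hl_n(M_\vep)$, and let $\psi_n$ be real $\widehat b_{M_\vep}$-orthonormal eigenfunctions of \eqref{eq:model}. They form an orthogonal basis of $H_0^1(D)$. Let $z=\hz_j(\vep)+\delta$ with $0<\delta\le\omega_1$, and assume that $\lambda:=z^2$ differs from all $\hl_n$. We shall construct $j$ test functions that are constant on the bubble. To express this constraint, for real $h\in H^1(\Omega_\vep)$ put
\begin{align*}
f_h(u):=\int_{\Omega_\vep}\nabla h\cdot\nabla u .
\end{align*}

\medskip\noindent\textbf{Step 1: Complex spectral parameter.}
Let $f=f_h$ with $\|\nabla h\|_{\Omega_\vep}=1$. Let $X$ be $\nabla h$ extended by zero, so that $\|X\|_{L^1}\le C\vep^{d/2}$. For $\zeta\in\{\lambda+iz,\lambda+2iz\}$, solving \eqref{eq:model} with spectral parameter $\zeta$ and source $f$ gives
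\begin{align}\label{eq:T}
T(\zeta):=\sum_n\frac{f(\psi_n)^2}{\hl_n-\zeta}=f(\cR(\zeta)f)-\frac{f(\cR(\zeta)\mu_\vep)^2}{F(\zeta)} .
\end{align}
Because $\Phi*\mu_\vep$ is constant in $\Omega_\vep$, only $K$ contributes to $f(\cR(\zeta)\mu_\vep)$. This number is thus $O(z^{d-1}\vep^{d/2})$ by Lemma \ref{lem:green}. By Lemma \ref{lem:g}(a), the last term in \eqref{eq:T} is $O(t^d)$.

The contribution of $\Phi$ to $f(\cR(\zeta)f)$ is $T_0:=\|\mathcal PX\|^2_{\R^d}$, where $\mathcal P$ is the orthogonal projection onto gradient fields. By Poincar\'e's inequality, the extension theorem for $\Omega$ and scaling, $h$ minus its mean has an extension $\widetilde h\in H^1(\R^d)$ with $\|\nabla\widetilde h\|_{\R^d}\le C$. Since $1=\int X\cdot\nabla\widetilde h=\int\mathcal PX\cdot\nabla\widetilde h$, we get $T_0\ge c$.

By Lemma \ref{lem:green}, the contribution of $K$ is $\zeta T_1+O(t^d)$, where
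\begin{align*}
T_1:=-\iint X(x)\cdot\nabla^2P_z(x-y)X(y)\,dx\,dy
\end{align*}
is real. Schur's test gives $\lambda|T_1|\le Ct^{d-1}$. Altogether, for small $t_0$ and both values of $\zeta$,
\begin{align}\label{eq:Texp}
T(\zeta)=T_0+\zeta T_1+O(t^d),\qquad T_0+\lambda T_1\ge c.
\end{align}

\medskip\noindent\textbf{Step 2: Return to the real axis.}
For real $x\neq0$ define
\begin{align*}
r(x)&:=\re\Big(\frac{4/3}{x-iz}-\frac{1/3}{x-2iz}\Big)=\frac{x(x^2+5z^2)}{(x^2+z^2)(x^2+4z^2)},\\
v(x)&:=\im\Big(\frac{1/3}{x-iz}-\frac{1/6}{x-2iz}\Big)=\frac{z^3}{(x^2+z^2)(x^2+4z^2)}.
\end{align*}
Then $1/x=r(x)+4zv(x)/x$. Put $x_n:=\hl_n-\lambda$. By \eqref{eq:Texp},
\begin{align*}
\sum_nf(\psi_n)^2r(x_n)=T_0+\lambda T_1+O(t^d)\ge c,\qquad \sum_nf(\psi_n)^2v(x_n)\le Ct^d,
\end{align*}
since $T_1$ cancels in the second sum. Let $J:=\{1,\dots,j\}\cup\{n:x_n>0\}$. For $n\notin J$ we have $r(x_n)<0$, and for $n\le j$ we have $x_n\le-z\delta$. Hence
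\begin{align}\label{eq:positive}
\sum_{n\in J}\frac{f(\psi_n)^2}{x_n}\ge c-\frac{Ct^d}\delta\ge0,
\end{align}
provided that $\delta\ge C_2t^d$ with $C_2$ large. We fix an admissible $\delta\in[C_2t^d,2C_2t^d]$, which is possible for small $t_0$. By homogeneity, the sum in \eqref{eq:positive} is nonnegative for every $f=f_h$.

\medskip\noindent\textbf{Step 3: The test space.}
We use the argument behind Douglas's factorization lemma \cite{Dou}. Let $q[u]:=\|\nabla u\|_D^2-\lambda\widehat b_{M_\vep}[u]$. Let $\mathcal H_-$ be the span of $\psi_1,\dots,\psi_j$, and let $\mathcal H_+$ be the closed span of the $\psi_n$ with $x_n>0$. These spaces are $q$-orthogonal, and each is a Hilbert space with norm $|q|^{1/2}$. Inequality \eqref{eq:positive} says that $\|f_h|_{\mathcal H_-}\|\le\|f_h|_{\mathcal H_+}\|$ for every $h$.

Given $u_-\in\mathcal H_-$, the linear functional $f_h|_{\mathcal H_+}\mapsto-f_h(u_-)$ is therefore well defined, with norm at most $|q[u_-]|^{1/2}$. Riesz's theorem provides $u_+\in\mathcal H_+$, depending linearly on $u_-$, such that $q[u_+]\le|q[u_-]|$ and $f_h(u_-+u_+)=0$ for all $h$. The functions $u=u_-+u_+$ form a space of dimension $j$. Taking $h=u$ shows that each is constant in $\Omega_\vep$. Consequently $a_\vep[u]-\lambda b_\vep[u]=q[u]\le0$, and so $z_j(\vep)\le z$.
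\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scalar}]
Lemmas \ref{lem:lower} and \ref{lem:upper} give $\hl_j(M')^{1/2}\le z_j(\vep)\le\hz_j(\vep)+Ct^d$. With \eqref{eq:minmax}, this proves \eqref{eq:interlace}. If $\omega_j\ne\omega_M$, then \eqref{eq:scalar} follows from Lemma \ref{lem:model}, since $t^2\eta(t)\le t^d$. If $\omega_j=\omega_M$, it follows from the last inequality in \eqref{eq:minmax}, since then $s\le C\vep^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cluster}}

If $z_{j-1}^D=z_j^D$, then $z_j(\vep)=z_j^D+O(\vep^d)$ by \eqref{eq:interlace}. This covers $m-1$ indices in (a), as well as all $j_-<j<j_+$. For the remaining indices it suffices to expand $\hz_j(\vep)$, by \eqref{eq:scalar} and $\vep\le\eta$. We use \eqref{eq:local}, taking $z_0=\omega_M$ in (b) and (c). The number $x:=\hz_j(\vep)^2-z_0^2$ tends to zero by \eqref{eq:conv}. If $p_\vep>0$, then $F(\lambda)\to\mp\infty$ as $\lambda\to z_0^2\pm0$. In that case \eqref{eq:sign} shows that $x\ne0$ and $F(z_0^2+x)=0$.

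(a) If $p_\vep>0$, then \eqref{eq:local} gives
\begin{align*}
x=\frac{\kappa(z_0^2+x)p_\vep}{z_0^2+x-\lambda_M+O(\kappa)}=\frac{\kappa z_0^2\,p(z_0)}{z_0^2-\lambda_M}+O(\kappa^2).
\end{align*}
If $p_\vep=0$, then $F$ has no zero near $z_0^2$, so $x=0$ and the same formula holds. Taking the square root of $z_0^2+x$ proves (a).

(b) The values $x_-<0<x_+$ belonging to $j_\pm$ satisfy
\begin{align*}
x^2=\kappa(\lambda_M+x)\big(p-H_Mx+O(x^2+\vep)\big).
\end{align*}
Thus $x=O(\sqrt\kappa)$, and then $x^2-\kappa(p-\lambda_MH_M)x=\kappa\lambda_Mp+O(\kappa^2)$. Hence
\begin{align*}
x_\pm=\pm\sqrt{\kappa\lambda_Mp}+\tfrac12\kappa(p-\lambda_MH_M)+O(\kappa^{3/2}).
\end{align*}
It remains to insert this in $\sqrt{\lambda_M+x}=\omega_M+x/(2\omega_M)-x^2/(8\omega_M^3)+O(|x|^3)$.

(c) Put $x_*:=-\kappa\lambda_MH_M$. If $j_-=j_+$, the term $p_\vep/x$ is absent from \eqref{eq:local}, and $x=x_*+O(\kappa^2)$. Otherwise $p_\vep=O(\kappa^2)$. For $\lambda=\lambda_M+\xi$ with $\kappa^{3/2}\le|\xi|\le|x_*|+\kappa$, we then have $\kappa\lambda F(\lambda)=\xi-x_*+O(\kappa^{3/2})$. Applying \eqref{eq:sign} on each side of $\lambda_M$ gives $x_+=\max\{x_*,0\}+O(\kappa^{3/2})$ and $x_-=\min\{x_*,0\}+O(\kappa^{3/2})$. This proves (c).\qed

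\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Comparison of counting functions}

Let $z$ exceed a large constant, and put $\varrho:=\max\{L\vep,1/z\}$, so that $\overline{\Omega_\vep}\subset B_\varrho$ and $B_{2\varrho}\Subset D$. Consider the Laplacian in $D_\varrho:=D\setminus\overline{B_\varrho}$ with the Dirichlet condition on $\partial D$. Let $n^{\rm Dir}$ and $n^{\rm Neu}$ be its frequency counting functions for the Dirichlet and the Neumann condition on $\partial B_\varrho$.

\begin{lemma}\label{lem:cut}
For $0<s\le z$, we have $n^{\rm Neu}(s)\le n^{\rm Dir}(s+1/z)+C(\vep z+\ln z)^{d-1}$.
\end{lemma}

\begin{proof}
Put $n:=\lceil\varrho z+6\log_2z\rceil$ and $b:=n/\varrho$, so that $z\le b\le nz$. On the shell $\varrho\le|x|<2\varrho$, let $\Pi$ be the projection onto spherical harmonics of degree at least $6n$. Let $\mathcal W$ consist of the functions in the Neumann form domain with $\Pi u=u$ on $\partial B_\varrho$. It has codimension at most $Cn^{d-1}$. Let $\mathcal L$ be the self-adjoint operator in $L^2(D_\varrho)$ given by the Dirichlet integral on $\mathcal W$, and let $U$ be its spectral subspace for $[0,s^2]$. Then $\dim U\ge n^{\rm Neu}(s)-Cn^{d-1}$.

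For $1\le i\le n$, let $\gamma_i$ be the norm of the map $u\mapsto\Pi u$ from $U$ to $L^2(\{\varrho<|x|<\varrho+i/b\})$. Let $\chi_i$ be the radial function that equals $1$ for $|x|\le\varrho+(i-1)/b$, vanishes for $|x|\ge\varrho+i/b$, and is linear in between. Take $u\in U$ with $\|u\|=1$. Then $\mathcal Lu\in U$ and $\|\mathcal Lu\|\le z^2$. Test $\mathcal Lu$ against $\chi_i^2\Pi u\in\mathcal W$. The orthogonality of spherical harmonics gives
\begin{align}\label{eq:cacc}
\|\nabla(\chi_i\Pi u)\|^2=\|(\Pi u)\nabla\chi_i\|^2+\int\chi_i^2\,(\Pi u)(\Pi\mathcal Lu)\le2b^2\gamma_i^2 .
\end{align}
The angular part of the gradient bounds the left side below by $(6n/(2\varrho))^2\|\chi_i\Pi u\|^2=9b^2\|\chi_i\Pi u\|^2$. Hence $\gamma_{i-1}\le\gamma_i/2$ for $i\ge2$. Since $\gamma_n\le1$, we get $\gamma_1\le2^{1-n}$.

By \eqref{eq:cacc}, the function $w:=\chi_1\Pi u$ satisfies $\|w\|_{H^1}\le Cnz2^{-n}\le Cz^{-3}$. Moreover $u-w\in H_0^1(D_\varrho)$, and
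\begin{align*}
\frac{\|\nabla(u-w)\|}{\|u-w\|}\le\frac{s+Cz^{-3}}{1-Cz^{-3}}\le s+\frac1z .
\end{align*}
The map $u\mapsto u-w$ is linear and injective on $U$, so $n^{\rm Dir}(s+1/z)\ge\dim U$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $N_\vep(z):=\#\{j:z_j(\vep)\le z\}$. For $z$ larger than a constant,
\begin{align}\label{eq:count}
N_D(z-1/z)-C\cE\le N_\vep(z)-(W_\vep-W_0)z^d\le N_D(z+1/z)+C\cE .
\end{align}
Here $\cE:=(\vep z+\ln z)^{d-1}$ if $\partial\Omega$ is $C^\infty$, and $\cE:=(\vep z+\ln z)^{d-1}+(\vep z)^d$ otherwise.
\end{lemma}

\begin{proof}
For $*\in\{\mathrm{Dir},\mathrm{Neu}\}$, let $\nu_\vep^*$ and $\nu_0^*$ count the frequencies of $B_\varrho$ with and without the bubble, under the condition $*$ on $\partial B_\varrho$. We claim that
\begin{align}\label{eq:inner}
\nu_0^*(z\pm1/z)=w_d|B_\varrho|z^d+O(\cE),\qquad
\nu_\vep^*(z)=\big(w_d|B_\varrho|+W_\vep-W_0\big)z^d+O(\cE).
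\end{align}
On $H^1(B_\varrho)$, the form $a_\vep-z^2b_\vep$ is the sum of $\|\nabla u\|_{B_\varrho}^2-z^2\|u\|_{B_\varrho}^2$ and $\alpha\|\nabla u\|_{\Omega_\vep}^2-z^2\beta\|u\|_{\Omega_\vep}^2$. Since $\beta\le C\alpha$, the first is positive and the second nonnegative on a subspace of codimension $O((1+\vep z)^d)$. All counting functions and main terms in \eqref{eq:inner} are therefore $O((1+\vep z)^d)$. This proves the claim in the Lipschitz case, and also whenever $\varrho=1/z$.

If $\partial\Omega$ is smooth and $\varrho=L\vep$, use Dirichlet--Neumann bracketing along $\partial\Omega_\vep$. The factor $\tau_\vep$ cancels from the decoupled problems. After rescaling, \eqref{eq:inner} follows from \eqref{eq:seeley} for the fixed sets $B_L$, $B_L\setminus\overline\Omega$ and $\Omega$, at the frequencies $\vep(z\pm1/z)$, $\vep z$ and $\vep z/c_1$ respectively.

Bracketing along $\partial B_\varrho$ and Lemma \ref{lem:cut} now give
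\begin{align*}
N_\vep(z)&\le n^{\rm Neu}(z)+\nu_\vep^{\rm Neu}(z)\le N_D(z+1/z)-\nu_0^{\rm Dir}(z+1/z)+\nu_\vep^{\rm Neu}(z)+C\cE,\\
N_\vep(z)&\ge n^{\rm Dir}(z)+\nu_\vep^{\rm Dir}(z)\ge N_D(z-1/z)-\nu_0^{\rm Neu}(z-1/z)+\nu_\vep^{\rm Dir}(z)-C\cE .
\end{align*}
Together with \eqref{eq:inner}, this proves \eqref{eq:count}.
\end{proof}

\subsection{Proof of statements (a) and (b)}

Statement (b) is contained in Theorem \ref{thm:cluster}(b). For non-exceptional $j$ with $\omega_j=\omega_M$, estimate \eqref{eq:main} also follows from Theorem \ref{thm:cluster}. If $\omega_j\ne\omega_M$ and $\vep\omega_j\le t_0$, it follows from Theorem \ref{thm:scalar} and Lemma \ref{lem:model}.

Let $z:=\omega_j>t_0/\vep$, so that $z=z_{j-1}^D$. Put $s:=\Lambda(1+\vep^dz)$ with a large constant $\Lambda$. For small $\vep$ we have $s\le z/6$. At frequencies in $[z/2,2z]$, the terms $C\cE$ and $(W_\vep-W_0)z^d$ of \eqref{eq:count} are bounded by $Csz^{d-1}/\Lambda$, with $C$ independent of $\Lambda$. Hence \eqref{eq:localweyl} gives, for large $\Lambda$,
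\begin{align*}
N_\vep(z+2s)&\ge N_D(z+s)-Csz^{d-1}/\Lambda>N_D(z)\ge j-1,\\
N_\vep(z-3s)&\le N_D(z-2s)+Csz^{d-1}/\Lambda\le N_D(z-s)<j .
\end{align*}
Thus $|z_j(\vep)-\omega_j|\le3s$. This is \eqref{eq:main}, because $\eta(\vep\omega_j)\ge\eta(t_0)$. The relative estimate follows from $\eta(\vep\omega_j)\le\max\{1,\omega_j\}\eta(\vep)$.\qed

\subsection{Proof of statements (c) and (d)}

We have $|\theta_\vep-1|\le C\vep^d$, so (c) follows from (a) when $\vep\omega_j\le t_0$. Since $(\delta_j)$ is bounded, $N_D(z)=W_0z^d+O(z^{d-1})$. Lemma \ref{lem:count} then gives $N_\vep(z)=W_\vep z^d+O(z^{d-1})$ for large $z$, uniformly in $\vep$. For large $j$ it follows that $z_j(\vep)=\theta_\vep s_j+O(1)$, while $\omega_j=s_j+O(1)$. This proves (c) for $\vep\omega_j>t_0$.

We turn to (d). Each fixed eigenfrequency converges. Uniform convergence is therefore equivalent to $z_j(\vep)-\theta_\vep\omega_j\to0$ in the joint limit $j\to\infty$, $\vep\to0$, and $o(\cdot)$ refers to this limit below. Note that
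\begin{align}\label{eq:omega}
\theta_\vep\omega_j=\theta_\vep s_j+\delta_{j-1}+o(1).
\end{align}
Let $Z(s):=z^D_{\lceil W_0s^d\rceil}$, so that $Z(s_i)=z_i^D$. We claim that, for each fixed $\gamma>0$, eventually
\begin{align}\label{eq:sandwich}
Z(\theta_\vep s_j-\gamma)-\gamma\le z_j(\vep)\le Z(\theta_\vep s_j+\gamma)+\gamma .
\end{align}
Indeed, for $z=\theta_\vep s_j+O(1)$ we have $\cE=o(s_j^{d-1})$ and
\begin{align*}
(W_\vep-W_0)z^d=j-W_0(\theta_\vep s_j)^d+o(s_j^{d-1}).
\end{align*}
If $z$ is the right side of \eqref{eq:sandwich}, then $N_D(z-1/z)\ge W_0(\theta_\vep s_j+\gamma)^d$, and \eqref{eq:count} gives $N_\vep(z)\ge j$. If $z$ is the left side, then $N_D(z+1/z)<W_0(\theta_\vep s_j-\gamma)^d$, and \eqref{eq:count} gives $N_\vep(z)<j$. This proves the claim.

Now $Z(\theta_\vep s_j\pm\gamma)=\theta_\vep s_j\pm\gamma+\delta_{i_\pm}+o(1)$, with indices satisfying $i_\pm/j\to1$. Under \eqref{eq:slow}, formulas \eqref{eq:omega} and \eqref{eq:sandwich} yield $\limsup|z_j(\vep)-\theta_\vep\omega_j|\le2\gamma$. As $\gamma$ is arbitrary, \eqref{eq:slow} is sufficient.

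Conversely, assume uniform convergence, and first let $c_1>1$. Then the values of $\theta_\vep$ fill an interval $(1,1+c)$. Let $j\to\infty$ and $i/j\to1$; by symmetry we may take $i>j$. Choose $\vep$ with $\theta_\vep s_{j+1}=s_i+\gamma$, so that $\vep\to0$. The left inequality in \eqref{eq:sandwich} and \eqref{eq:omega}, both for the index $j+1$, give
\begin{align*}
\delta_i\le\delta_j+2\gamma+o(1).
\end{align*}
If $s_i-\gamma>s_{j+1}$, the choice $\theta_\vep s_{j+1}=s_i-\gamma$ and the right inequality give $\delta_i\ge\delta_j-2\gamma-o(1)$. If $s_i-\gamma\le s_{j+1}$, this bound follows from $z_i^D\ge z_j^D$. Hence \eqref{eq:slow} holds.

For $c_1<1$, the values of $\theta_\vep$ fill $(1-c,1)$, and we take $i<j$. The choice $\theta_\vep s_{j+1}=s_i-\gamma$ is then always available. The choice $\theta_\vep s_{j+1}=s_i+\gamma$ is available unless $s_i+\gamma\ge s_{j+1}$, in which case $z_i^D\le z_j^D$ supplies the upper bound. So \eqref{eq:slow} holds again.\qed

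\section{Examples and sharpness}\label{sec:ex}

Let $D=\Omega=B_1$ and $y_0=0$.

\subsection{The error terms}

The radial Dirichlet frequencies $z_0$ have $p(z_0)=z_0^2/(2\pi)$ for $d=3$, and $p(z_0)=1/(\pi J_1(z_0)^2)\sim z_0/2$ for $d=2$. For $z_0\ne\omega_M$, Theorem \ref{thm:cluster}(a) provides an index $j$ with $\omega_j=z_0$ and
\begin{align*}
\lim_{\vep\to0}\frac{|z_j(\vep)-\omega_j|}{\eta(\vep\omega_j)}=\frac{\cC\,p(z_0)\,z_0^{3-d}}{2|z_0^2-\omega_M^2|}\ge c,
\end{align*}
where $c$ does not depend on $z_0$. So the first term in \eqref{eq:main} is attained along infinitely many indices. For fixed $\vep$, Theorem \ref{thm:main}(c) gives $z_j(\vep)/\omega_j\to\theta_\vep$ as $j\to\infty$. Since $|\theta_\vep-1|\asymp\vep^d$ when $c_1\ne1$, the second term is attained too.

Next let $z_0\ne\omega_M$ be a positive zero of $J_{d/2}$. It is not a zero of $J_{d/2-1}$, so no eigenfunction with frequency $z_0$ has a radial component. Thus $p_\vep=0$, and $\hz_j(\vep)=z_0$ throughout this cluster. Outside the bubble, a solution of angular degree one has the radial profile
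\begin{align*}
f(r)=r^{1-d/2}\big(J_{d/2}(zr)+\xi Y_{d/2}(zr)\big).
\end{align*}
The transmission conditions force $\vep f'(\vep)/f(\vep)\to\infty$, whence $|\xi|\asymp\vep^d$. The condition $f(1)=0$ then gives an eigenfrequency with $|z-z_0|\asymp\vep^d$. So the exponent $d$ in \eqref{eq:scalar} cannot be increased.

\subsection{A tuned bubble and a numerical comparison}

Let $d=3$ and $k_1=\pi^2/3$, so that $\omega_M=\pi=z_1^D$. Here $H(z^2)=-z\cot z/(4\pi)$, $p(\pi)=\pi/2$ and $H_M=-3/(8\pi)$. Theorem \ref{thm:cluster}(b) gives
\begin{align*}
z_{1,2}(\vep)=\pi\mp\pi\sqrt{\vep/2}+\tfrac58\pi\vep+O(\vep^{3/2}).
\end{align*}
The same expansion results from the separated radial equation $z^2/\pi^2-1=\vep z\cot(z-\vep z)+O(\vep^2)$. In particular, the rate $O(\vep)$ of \cite{DLSZ} fails for this pair.

Finally let $d=2$ and $\rho_1=k_1=1$. For $z_0=z_1^D\approx2.4048$, the leading shift in Theorem \ref{thm:cluster}(a) is about $2.359\,\eta(\vep)$. This equals $0.256$ for $\vep=10^{-4}$ and $0.171$ for $\vep=10^{-6}$. The finite element shifts reported in \cite[Section 4.1]{DLSZ} are $0.262$ and $0.174$.

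\end{document}
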